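\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sV}{\mathtt V}
\newcommand{\U}{\mathrm U}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
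\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Outgoing monotone geodesics and the Poisson integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Schober's classification of outgoing monotone geodesics of standard subspaces, for arbitrary multiplicity. In the Lax--Phillips picture, the modular conjugation is described by a symbol \(h\) of a positive Hankel operator. We observe that the Pick function of this operator is, up to a constant, the Schwarz integral of \(h\). Symmetrizing this identity gives the Poisson integral of \(h\), and its boundary values are Schober's normal form. No growth estimates, auxiliary symbols or Liouville-type theorems are needed.
\end{abstract}

\tableofcontents

\section*{Introduction}

A closed real subspace \(\sV\) of a complex Hilbert space \(\cH\) is \textit{standard} if \(\sV\cap i\sV=\{0\}\) and \(\sV+i\sV\) is dense. Its Tomita operator \(T_\sV(x+iy)=x-iy\), \(x,y\in\sV\), has the polar decomposition \(T_\sV=J_\sV\Delta_\sV^{1/2}\), and \(J_\sV\) is called the \textit{modular conjugation}. Neeb used these conjugations to define geodesics in the set of standard subspaces. Under a continuity assumption, the monotone ones are the curves \(t\mapsto U_t\sV\), where \(U\) is a strongly continuous unitary one-parameter group with
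\[
J_\sV U_t=U_{-t}J_\sV\quad(t\in\R)\qquad\text{and}\qquad U_t\sV\subseteq\sV\quad(t\geq0)
\]
(\cite[Prop.~2.9]{Ne18}). Such a geodesic is \textit{outgoing} if the spaces \(U_t\sV\) have trivial intersection and dense union.

In the outgoing case, the Lax--Phillips Theorem turns \(\sV\) into a real Hardy space and \(J_\sV\) into an operator \((\theta_hf)(x)=h(x)f(-x)\). The compression \(H_h\) of \(\theta_h\) to the Hardy space is a positive Hankel operator. It therefore has a Carleson measure \(\mu\), which in turn defines a rotated Pick function \(\cN_\mu\). The main theorem of Schober's paper (\cite[Thm.~3.1.5]{Sc24}) determines the functions \(h\) that occur, both by a symmetry condition and by an explicit formula \(h=\beta(\mu,p,C)\) in terms of \(\cN_\mu\). The purpose of this paper is to give a simpler proof of that theorem (Theorem~\ref{thm:main}).

The only earlier proof known to us is the one in \cite{Sc24}, which extends the scalar theory of \cite{ANS22}. Most of its work goes into the explicit formula. It establishes logarithmic bounds for \(\cN_\mu\), derives Hardy space estimates from them, and shows that \(i\Im\cN_\mu\) is a second bounded symbol of \(H_h\). The two symbols are then compared block by block, using two Liouville-type theorems (\cite[Sec.~2.2, Sec.~2.3, App.~B]{Sc24}).

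We start instead from \(h\), which is bounded by assumption. Testing the equation \(H_h=H_\mu\) on a pair of Szeg\H o kernels gives
\[
\cN_\mu(z)-\cN_\mu(i)=\frac1{\pi i}\int_\R\Big(\frac1{x-z}-\frac1{x-i}\Big)h(x)\,dx .
\]
The symmetry condition says that the values of \(h\) are fixed by an antilinear involution \(\tau\). Averaging over \(\tau\) replaces the kernel by its real part, which is a difference of Poisson kernels. Letting \(z\) tend to the real line, we obtain \(h=\frac12(\cN_\mu+\tau\cN_\mu)+\text{const}\). This is the formula \(h=\beta(\mu,p,C)\), and none of the steps listed above is required.

This averaging argument is our main contribution. The other ingredients are adapted from known ones. The relation between Szeg\H o kernels and the Pick function goes back to \cite[Sec.~3.3]{ANS22}. We obtain \(\mu\) from a moment problem, as in \cite{Wi66}, and we use wandering subspaces as in \cite{Ha61}. The formula \(I=h(2p-\one)\) for the complex structure, and the idea of deriving it from \(J_\sV\sV=i\sV^\perp\), are Schober's. Our criterion for modular conjugations is a variant of one by Rieffel and Van Daele (\cite[Sec.~2]{RD77}) and is proved by their method. For related criteria, see \cite[Prop.~2.1.9]{Lo08}, \cite[Sec.~1.4]{CLL26} and \cite[Sec.~3.3]{ANS26}. We prove all of these ingredients below. Beyond basic facts on Hardy spaces and modular objects, the classification relies only on Hamburger's moment theorem and Fatou's theorem on Poisson integrals.

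\medskip
\noindent\textbf{The sections are arranged as follows:}

Section~\ref{sec:outgoing} introduces the Lax--Phillips model and determines its automorphisms. In Section~\ref{sec:Hankel}, we construct the Carleson measure and recover symmetric symbols from it (Theorem~\ref{thm:Poisson}). Section~\ref{sec:classification} contains the classification (Theorem~\ref{thm:main}). Appendix~\ref{app:normal}, which is not used in its proof, translates it into a normal form for geodesics (Corollary~\ref{cor:normal}).

\section{Outgoing triples}\label{sec:outgoing}

In this section, we fix the model in which the classification takes place. The notation is that of \cite{Sc24}.

\subsection{The Lax--Phillips model}

We write \(\R_+=(0,\infty)\), and \(\C_\pm\) for the upper and lower half-plane. Scalar products are linear in the second argument and projections are orthogonal. For a self-adjoint operator, \(A>0\) means that \(\ip f{Af}>0\) for all \(f\neq0\).

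Let \(\cK\) be a complex Hilbert space, not necessarily separable. For a \(B(\cK)\)-valued function or measure \(F\), we set \(F_{v,w}\coloneqq\ip v{F(\cdot)w}\). Integrals, limits and almost everywhere identities are understood for each of these matrix coefficients. The space \(L^\infty(\R,B(\cK))\) consists of the bounded functions \(h\) for which all \(h(\cdot)v\) and \(h(\cdot)^*v\) are Bochner measurable. Two of them are thus identified when they define the same multiplication operator \(M_h\). For separable \(\cK\), this is ordinary equality almost everywhere.

\begin{definition}
On \(L^2(\R,\cK)=H^2(\C_+,\cK)\oplus H^2(\C_-,\cK)\), let \(P_+\) be the projection onto the first summand and let
\[
(S_tf)(x)\coloneqq e^{itx}f(x),\qquad (Rf)(x)\coloneqq f(-x).
\]
For \(h\in L^\infty(\R,B(\cK))\), we put \(\theta_h\coloneqq M_hR\). The operator \(H_h\coloneqq P_+\theta_h|_{H^2(\C_+,\cK)}\) is the \textit{Hankel operator with symbol \(h\)}. Thus
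\begin{equation}\label{eq:Hh}
\ip{fv}{H_h\,gw}=\int_\R\overline{f(x)}\,g(-x)\,h_{v,w}(x)\,dx,\qquad f,g\in H^2(\C_+),\ v,w\in\cK .
\end{equation}
\end{definition}

The real version of this model is obtained by taking fixed points:

\begin{definition}
Let \(\cM\) be a real Hilbert space and \(\cC\) the complex conjugation of \(\cM_\C\). For \(f\in L^2(\R,\cM_\C)\) and \(h\in L^\infty(\R,B(\cM_\C))\), we set
\[
f^\sharp(x)\coloneqq\cC f(-x),\qquad h^\sharp(x)\coloneqq\cC h(-x)\cC,\qquad h^\flat(x)\coloneqq h(-x)^* .
\]
Attached to a set, these superscripts denote the fixed points. In particular, \(B(\cM_\C)^\sharp\) consists of the operators commuting with \(\cC\). For \(h\in L^\infty(\R,\U(\cM_\C))^{\sharp,\flat}\), we consider the quadruple
\begin{equation}\label{eq:model}
\big(L^2(\R,\cM_\C)^\sharp,\ H^2(\C_+,\cM_\C)^\sharp,\ S,\ \theta_h\big).
\end{equation}
\end{definition}

Here \(\theta_h\) is a unitary involution, and \(P_+\), \(R\), \(S_t\), \(\theta_h\) commute with the conjugation \(\sharp\). So they are the complexifications of their restrictions to the real Hilbert space \(L^2(\R,\cM_\C)^\sharp\). For its subspace \(\sV=H^2(\C_+,\cM_\C)^\sharp\), it follows that \(R\sV=\sV^\perp\) and
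\begin{equation}\label{eq:realpos}
H_h>0\quad\Longleftrightarrow\quad\ip f{\theta_hf}>0\ \text{ for all }f\in\sV\setminus\{0\}.
\end{equation}

\subsection{Automorphisms of the model}

We will use the functions
\[
b(x)\coloneqq\frac{x-i}{x+i},\qquad e_n(x)\coloneqq\frac{i}{\sqrt\pi\,(x+i)}\,b(x)^n,\qquad n\in\Z .
\]
The \(e_n\) are the Fourier basis of the circle, transported by the Cayley transform. They form an orthonormal basis of \(L^2(\R)\), those with \(n\geq0\) form one of \(H^2(\C_+)\), and \(e_n(-x)=\overline{e_n(x)}\). The next lemma is the familiar uniqueness part of the Lax--Phillips Theorem.

\begin{lemma}\label{lem:constant}
Let \(W\) be an (anti-)unitary operator on \(L^2(\R,\cK)\) that commutes with all \(S_t\) and maps \(H^2(\C_+,\cK)\) onto itself. Then there is an (anti-)unitary operator \(u\) on \(\cK\) with \(W(e_nv)=e_n\,uv\) for all \(n\in\Z\), \(v\in\cK\). In the unitary case, \(W\) is therefore multiplication by the constant \(u\).
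\end{lemma}

\begin{proof}
The operator \(W\) commutes with \(M_b=\one-2\int_0^\infty e^{-t}S_t\,dt\). Hence it maps
\[
H^2(\C_+,\cK)\ominus M_bH^2(\C_+,\cK)=e_0\cK
\]
onto itself. Define \(u\) by \(W(e_0v)=e_0\,uv\) and apply \(M_b^n\).
\end{proof}

\section{Recovering symbols of positive Hankel operators}\label{sec:Hankel}

In this section, we first attach a measure to a positive Hankel operator \(H_h\) and then compute \(h\) from this measure.

\subsection{Carleson measures from moments}

A positive \(B(\cK)\)-valued measure on \(\R_+\) is a weakly \(\sigma\)-additive map from the relatively compact Borel subsets of \(\R_+\) to the positive operators on \(\cK\).

\begin{definition}
Such a measure \(\mu\) is a \textit{Carleson measure} if there is a bounded operator \(H_\mu\) on \(H^2(\C_+,\cK)\) with\footnote{This is the formula \(\ip F{H_\mu G}=\int\ip{F(i\lambda)}{d\mu(\lambda)G(i\lambda)}\) of \cite{Sc24}, written for elementary tensors. Nothing is lost by this. Over a compact interval, the integral for general \(F,G\) is given by the geometrically convergent expansion in the \(e_n\). The resulting forms lie between \(0\) and \(H_\mu\). As the interval grows, they converge to \(H_\mu\) on a dense subspace, and hence everywhere.}
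\begin{equation}\label{eq:Hmu}
\ip{fv}{H_\mu\,gw}=\int_{\R_+}\overline{f(i\lambda)}\,g(i\lambda)\,d\mu_{v,w}(\lambda),\qquad f,g\in H^2(\C_+),\ v,w\in\cK .
\end{equation}
\end{definition}

The choice \(f=g=e_0\) shows that \(\int(1+\lambda)^{-2}\,d\mu(\lambda)\) is then a bounded operator.

To construct \(\mu\), we use Hamburger's theorem (\cite[Thm.~X.4]{RS75}): if the matrix \((c_{m+n})_{m,n\geq0}\) is positive semidefinite, then \(c_n=\int_\R s^n\,d\nu(s)\) for some positive measure \(\nu\).

\begin{prop}[cf.~\cite{Wi66}, {\cite[Sec.~2.1]{Sc24}}]\label{prop:Carleson}
Let \(h\in L^\infty(\R,B(\cK))\) with \(H_h\geq0\). Then there is exactly one Carleson measure \(\mu\) with \(H_\mu=H_h\). We denote it by \(\mu_{H_h}\).
\end{prop}

\begin{proof}
By \eqref{eq:Hh}, the number \(c_{m+n}(v,w)\coloneqq\ip{e_mv}{H_he_nw}=\int\overline{e_me_n}\,h_{v,w}\,dx\) depends on \(m,n\geq 0\) only through \(m+n\). We substitute
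\[
s=\frac{\lambda-1}{\lambda+1}\in(-1,1),\qquad d\nu(s)=\frac{d\mu(\lambda)}{\pi(1+\lambda)^2}.
\]
For \(f,g\) in the span of the \(e_n\), equation \eqref{eq:Hmu} with \(H_\mu=H_h\) then amounts to
\begin{equation}\label{eq:moments}
c_n(v,w)=\int_{(-1,1)}s^n\,d\nu_{v,w}(s),\qquad n\geq0 .
\end{equation}
Complex measures on \((-1,1)\) are determined by their moments, so \(\mu\) is unique.

For existence, Hamburger's theorem gives positive measures \(\nu_{v,v}\) on \(\R\) with moments \(c_n(v,v)\). They are concentrated on \((-1,1)\), because \(c_{2n}(v,v)=\ip{e_{2n}v}{H_he_0v}\to0\) by Bessel's inequality. Polarization yields measures \(\nu_{v,w}\) satisfying \eqref{eq:moments}. They are sesquilinear in \((v,w)\) since their moments are. As \(\nu_{v,v}\) has mass at most \(\|H_h\|\|v\|^2\), they are the matrix coefficients of a positive \(B(\cK)\)-valued measure \(\nu\).

The corresponding measure \(\mu\) satisfies the required identity on the span of the \(e_n\). There we have, in particular, \(\int|f(i\lambda)|^2\,d\mu_{v,v}\leq\|H_h\|\|f\|^2\|v\|^2\). By Fatou's lemma, this bound holds for all \(f\in H^2(\C_+)\), so the identity extends by continuity.
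\end{proof}

\subsection{Symmetric symbols from the Poisson integral}

We now recall the functions that appear in the normal form. For \(\lambda\in\R_+\) and \(z\neq0\) with \(\Im z\geq0\), the inequality \(|\lambda-iz|\geq\max(\lambda,|z|)\) shows that
\begin{equation}\label{eq:kernel}
n_\lambda(z)\coloneqq\frac1{\lambda-iz}-\frac\lambda{1+\lambda^2}=\frac{1+i\lambda z}{(\lambda-iz)(1+\lambda^2)}
\qquad\text{satisfies}\qquad|n_\lambda(z)|\leq\frac{|z|+|z|^{-1}}{1+\lambda^2}.
\end{equation}
So the following integral exists for these \(z\) and, by dominated convergence, has continuous matrix coefficients.

\begin{definition}[{\cite[Sec.~2.2, Sec.~2.3]{Sc24}}]
For a Carleson measure \(\mu\), let
\[
\cN_\mu(z)\coloneqq\frac1\pi\int_{\R_+}n_\lambda(z)\,d\mu(\lambda)=\cR_\mu(z)+i\,\cI_\mu(z)
\]
with \(\cR_\mu(z)\) and \(\cI_\mu(z)\) self-adjoint. For a projection \(p\in B(\cK)\) and \(C\in B((\one-p)\cK,p\cK)\), we define on \(\R\setminus\{0\}\) the function
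\[
\beta(\mu,p,C)\coloneqq\begin{pmatrix}i\,p\cI_\mu p&C+p\cR_\mu(\one-p)\\ C^*+(\one-p)\cR_\mu p&i\,(\one-p)\cI_\mu(\one-p)\end{pmatrix}.
\]
\end{definition}

Conjugation by \(u=2p-\one\) changes the sign of the off-diagonal blocks. Therefore
\begin{equation}\label{eq:beta}
\beta(\mu,p,C)=\tfrac12\big(\cN_\mu-u\,\cN_\mu^*u\big)+\begin{pmatrix}0&C\\C^*&0\end{pmatrix}.
\end{equation}
The key point is that \(\cN_\mu\) can be computed from any symbol of \(H_\mu\):

\begin{lemma}\label{lem:Schwarz}
Let \(h\in L^\infty(\R,B(\cK))\) with \(H_h\geq0\), and let \(\mu=\mu_{H_h}\). Then, for all \(z\in\C_+\),
\begin{equation}\label{eq:Schwarz}
\cN_\mu(z)-\cN_\mu(i)=\int_\R k_z(x)h(x)\,dx,\qquad k_z(x)\coloneqq\frac1{\pi i}\Big(\frac1{x-z}-\frac1{x-i}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The functions \(f(x)=\frac1{x-\overline z}\) and \(g(x)=\frac{1+iz}{\pi(x+i)}\) belong to \(H^2(\C_+)\) and satisfy
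\[
\overline{f(x)}\,g(-x)=k_z(x),\qquad
\overline{f(i\lambda)}\,g(i\lambda)=\frac{1+iz}{\pi(\lambda-iz)(\lambda+1)}=\frac{n_\lambda(z)-n_\lambda(i)}\pi .
\]
Now equate \eqref{eq:Hh} and \eqref{eq:Hmu}.
\end{proof}

Note that \(\Re k_z=\cP_z-\cP_i\), where \(\cP_z(x)=\frac{\Im z}{\pi|x-z|^2}\) is the Poisson kernel. Fatou's theorem (\cite[Sec.~I.5]{Ga07}) states that, for \(\varphi\in L^\infty(\R)\), one has \(\int\cP_{x+iy}\,\varphi\to\varphi(x)\) as \(y\downarrow0\) for almost every \(x\). This is all we need to determine the symmetric symbols:

\begin{theorem}[cf.~{\cite[Thm.~2.3.5]{Sc24}}]\label{thm:Poisson}
Let \(h\in L^\infty(\R,B(\cK))\) with \(H_h\geq0\), and let \(\mu=\mu_{H_h}\). Let \(p\in B(\cK)\) be a projection and \(u=2p-\one\). Then
\begin{equation}\label{eq:sym}
h(-x)=h(x)^*=-u\,h(x)\,u\qquad\text{for almost all }x\in\R
\end{equation}
holds if and only if \(h=\beta(\mu,p,C)\) for some \(C\in B((\one-p)\cK,p\cK)\).
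\end{theorem}

\begin{proof}
Consider the antilinear involution \(\tau A\coloneqq-uA^*u\) of \(B(\cK)\). The second equality in \eqref{eq:sym} says that \(\tau h=h\). The function
\[
\cB\coloneqq\tfrac12(\cN_\mu+\tau\cN_\mu)
\]
satisfies \eqref{eq:sym}, since it is fixed by \(\tau\) and \(\cN_\mu(-x)=\cN_\mu(x)^*\). A constant \(D\) satisfies \eqref{eq:sym} exactly when it is self-adjoint and off-diagonal, that is, of the form of the last term in \eqref{eq:beta}. Hence every \(\beta(\mu,p,C)\) satisfies \eqref{eq:sym}, and for the converse it suffices to show that \(h-\cB\) is constant.

So assume \eqref{eq:sym}. As \(\tau h=h\), applying \(\tau\) to \eqref{eq:Schwarz} replaces \(\cN_\mu\) by \(\tau\cN_\mu\) and \(k_z\) by \(\overline{k_z}\). The mean of the two equations is
\[
\cB(z)-\cB(i)=\int_\R\cP_z\,h-\int_\R\cP_i\,h .
\]
Put \(z=x+iy\) and let \(y\downarrow0\). By Fatou's theorem and the continuity of \(\cB\) at \(x\neq0\), we get
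\[
h(x)-\cB(x)=\int_\R\cP_i\,h-\cB(i)
\]
almost everywhere. The right-hand side does not depend on \(x\).
\end{proof}

\section{Classifying standard quadruples}\label{sec:classification}

It remains to see that the symmetry \eqref{eq:sym}, together with \(H_h>0\), is what makes \(\theta_h\) a modular conjugation. We write \(\cH^\R\) for a complex Hilbert space \(\cH\) with the scalar product \(\Re\ip\cdot\cdot\). In this section, \(\perp\) refers to the real scalar product.

\subsection{Recognizing the modular conjugation}

We use the following basic facts about a standard subspace \(\sV\) (\cite[Sec.~2.1]{Lo08}). The operator \(\Delta_\sV=T_\sV^*T_\sV\) is positive, self-adjoint and injective, and \(J_\sV\) is an anti-unitary involution with \(J_\sV\sV=i\sV^\perp\).

If \(P\) and \(Q\) are the projections of \(\cH^\R\) onto \(\sV\) and \(i\sV\), then \(P-Q\) has the polar decomposition
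\begin{equation}\label{eq:polar}
P-Q=J_\sV\cdot2\Delta_\sV^{1/2}(\one+\Delta_\sV)^{-1}
\end{equation}
(\cite{RD77}). Indeed, for \(\xi\) in the domain of \(\Delta_\sV\), we have
\[
(\one+\Delta_\sV)\xi=(\one+T_\sV)\xi+(T_\sV^*-\one)T_\sV\xi\in\sV\oplus\sV^\perp,
\]
because \(T_\sV-\one\) vanishes on \(\sV\). Thus \(P=(\one+T_\sV)(\one+\Delta_\sV)^{-1}\). Since \(T_{i\sV}=-T_\sV\), also \(Q=(\one-T_\sV)(\one+\Delta_\sV)^{-1}\), and \eqref{eq:polar} follows.

With this formula, one computation proves standardness and identifies \(J_\sV\):

\begin{lemma}[cf.~{\cite[Sec.~2]{RD77}}]\label{lem:modular}
Let \(\sV\) be a closed real subspace of a complex Hilbert space \(\cH\), and let \(\theta\) be an orthogonal involution of \(\cH^\R\). Then \(\sV\) is standard with \(J_\sV=\theta\) if and only if
\begin{enumerate}[\rm(i)]
\item \(\rho\coloneqq\theta\circ i\) is an involution with \(\rho\sV=\sV^\perp\), and
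\item \(\Re\ip v{\theta v}>0\) for all \(v\in\sV\setminus\{0\}\).
\end{enumerate}
\end{lemma}

\begin{proof}
If \(\theta=J_\sV\), then (i) follows from antilinearity and \(J_\sV\sV=i\sV^\perp\), and (ii) from \(J_\sV v=\Delta_\sV^{1/2}v\).

Conversely, assume (i) and (ii). Let \(P\) and \(Q\) be the projections onto \(\sV\) and \(i\sV=\theta\rho\sV=\theta\sV^\perp\). Then \(Q=\theta(\one-P)\theta\) and \(\rho P\rho=\one-P\). Moreover, \((\theta\rho)^2=-\one\) gives \(\rho\theta\rho=-\theta\). Hence
\[
\theta(P-Q)=\theta P-(\one-P)\theta=P\theta P-(\one-P)\theta(\one-P)=P\theta P+\rho\,(P\theta P)\,\rho>0
\]
by (ii). In particular, \(P-Q\) is injective. It vanishes on \(\sV\cap i\sV\) and on \((\sV+i\sV)^\perp\), so \(\sV\) is standard. Finally, \(P-Q=\theta\cdot\theta(P-Q)\) is the polar decomposition, so \(\theta=J_\sV\) by \eqref{eq:polar}.
\end{proof}

\subsection{The classification theorem}

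\begin{definition}[{\cite[Sec.~3.1]{Sc24}}]
Let \(\cE\) be a real Hilbert space with a closed subspace \(\cE_+\), a strongly continuous orthogonal one-parameter group \(U\) and an orthogonal involution \(\theta\). Assume that \(\theta U_t=U_{-t}\theta\) and \(U_t\cE_+\subseteq\cE_+\) for \(t\geq0\). The quadruple \((\cE,\cE_+,U,\theta)\) is \textit{standard} if it is orthogonally equivalent to \((\cH^\R,\sV,\tilde U,J_\sV)\), where \(\sV\) is a standard subspace of a complex Hilbert space \(\cH\) and \(\tilde U\) is a unitary one-parameter group on \(\cH\).
\end{definition}

Equivalently, \(\cE\) carries an orthogonal complex structure that commutes with \(U\) and makes \(\cE_+\) standard with modular conjugation \(\theta\). Reflection positivity, which is part of the definition in \cite{Sc24}, is then automatic by Lemma~\ref{lem:modular}(ii). We can now prove Schober's theorem.

\begin{theorem}[Classification of outgoing standard quadruples, {\cite[Thm.~3.1.5]{Sc24}}]\label{thm:main}
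For a real Hilbert space \(\cM\) and \(h\in L^\infty(\R,\U(\cM_\C))^{\sharp,\flat}\), the following conditions are equivalent:
\begin{enumerate}[\rm(a)]
\item The quadruple \eqref{eq:model} is standard.
\item For some \(I\in L^\infty(\R,\U(\cM_\C))^\sharp\) with \(I^2=-\one\), the space \(\sV\coloneqq H^2(\C_+,\cM_\C)^\sharp\) is standard in the complex Hilbert space \((L^2(\R,\cM_\C)^\sharp,M_I)\), and \(J_\sV=\theta_h\).
\item \(H_h>0\), and \(h^*=-(2p-\one)h(2p-\one)\) for some projection \(p\in B(\cM_\C)^\sharp\).
\item \(H_h>0\), and \(h=\beta(\mu_{H_h},p,C)\) for some projection \(p\in B(\cM_\C)^\sharp\) and some operator \(C\in B((\one-p)\cM_\C,p\cM_\C)\).
\end{enumerate}
\end{theorem}

\begin{proof}
(a) \(\Rightarrow\) (c): Let \(\mathbf i\) be a complex structure provided by (a). By Lemma~\ref{lem:modular} and \eqref{eq:realpos}, we have \(H_h>0\), and \(\rho=\theta_h\mathbf i\) is an orthogonal involution with \(\rho\sV=\sV^\perp=R\sV\). So \(R\rho\) maps \(\sV\) onto itself. It commutes with \(S_t\), because both \(R\) and \(\rho\) intertwine \(S_t\) with \(S_{-t}\).

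By Lemma~\ref{lem:constant}, the complexification of \(R\rho\) is a constant unitary \(u\). It commutes with \(\sharp\), so \(u\in B(\cM_\C)^\sharp\). From \(\rho=Ru\) we get \(u^2=\rho^2=\one\), hence \(u=2p-\one\) for a projection \(p\in B(\cM_\C)^\sharp\). Finally,
\[
\mathbf i=\theta_h\rho=M_{hu},
\]
so \(\mathbf i^2=-\one\) reads \(huhu=-\one\), that is, \(h^*=-uhu\).

(c) \(\Rightarrow\) (b): Put \(u=2p-\one\) and \(I=hu\in L^\infty(\R,\U(\cM_\C))^\sharp\). Then \(I^2=-hh^*=-\one\), and \(\theta_hM_I=\theta_h^2Ru=Ru\) is an involution mapping \(\sV\) onto \(\sV^\perp\). Now apply Lemma~\ref{lem:modular} and \eqref{eq:realpos}.

(b) \(\Rightarrow\) (a): The orthogonal complex structure \(M_I\) commutes with all \(S_t\).

(c) \(\Leftrightarrow\) (d): Since \(h(-x)=h(x)^*\) by assumption, this is Theorem~\ref{thm:Poisson}.
\end{proof}

\begin{remark}
The equation \(u^2=\rho^2=\one\) also repairs a step in the arXiv version of \cite[Prop.~3.1.4(c)]{Sc24}. There, \(u=u^*\) is inferred from the equality \(\ip\xi{u\xi}=\ip\xi{u^*\xi}\) for complex multiples \(\xi\) of vectors in \(\cM\). That equality holds for every rotation of \(\cM=\R^2\), so it does not suffice.
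\end{remark}

\appendix
\section{The normal form for geodesics}\label{app:normal}

Two more facts turn Theorem~\ref{thm:main} into a list of geodesics: every outgoing geodesic has a model \eqref{eq:model}, and the measure in (d) may be prescribed in advance. Both are proved in \cite{Sc24}. We include short proofs for completeness.

\subsection{Reduction to the model}

Let \(U\) be a strongly continuous orthogonal or unitary one-parameter group on \(\cE\), and let \(\cE_+\) be a closed subspace. The triple \((\cE,\cE_+,U)\) is \textit{outgoing} if the spaces \(U_t\cE_+\) decrease in \(t\) and have trivial intersection and dense union. By the Lax--Phillips Theorem (\cite[Thm.~XI.82]{RS79}) and the Fourier transform, the complex outgoing triples are, up to equivalence, the triples \((L^2(\R,\cK),H^2(\C_+,\cK),S)\). The following argument is that of \cite[Sec.~1]{Sc24}.

\begin{prop}\label{prop:model}
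Let \((\cE,\cE_+,U)\) be a real outgoing triple and \(\theta\) an orthogonal involution with \(\theta U_t=U_{-t}\theta\). Then \((\cE,\cE_+,U,\theta)\) is orthogonally equivalent to a quadruple \eqref{eq:model}.
\end{prop}

\begin{proof}
Identify the complexified triple with \((L^2(\R,\cK),H^2(\C_+,\cK),S)\). By Lemma~\ref{lem:constant}, the complex conjugation of \(\cE_\C\) acts by \(e_nv\mapsto e_n\,\cC v\) for a conjugation \(\cC\) of \(\cK\). This is the map \(\sharp\) for \(\cM\coloneqq\ker(\cC-\one)\), which identifies \(\cE\) and \(\cE_+\).

The unitary \(\theta R\) commutes with all \(S_t\), and hence with the von Neumann algebra \(L^\infty(\R)\) they generate. It is therefore a multiplication operator \(M_h\) with unitary values (\cite[Sec.~IV.7]{Ta79}). If \(\cK\) is not separable, first split it into separable subspaces that reduce the countably many matrix entries of \(\theta R\) with respect to \((e_n)\). Finally, \(h^\sharp=h\) since \(\theta R\) commutes with \(\sharp\), and \(h^\flat=h\) since \(\theta^2=\one\).
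\end{proof}

\subsection{Prescribing the measure}

\begin{prop}[cf.~{\cite[Thm.~2.3.2]{Sc24}}]\label{prop:symbol}
If \(\mu\) is a Carleson measure and \(h=\beta(\mu,p,C)\) is bounded, then \(H_h=H_\mu\).
\end{prop}

\begin{proof}
For \(f,g\in H^2(\C_+)\), the function \(F(z)=\overline{f(\overline z)}\,g(-z)\) lies in \(H^1(\C_-)\). Cauchy's theorem and Cauchy's formula give
\[
\int_\R F=\int_\R F\,\overline{n_\lambda}=0,\qquad\int_\R F\,n_\lambda=2\pi F(-i\lambda).
\]
Suppose that \((|x|+|x|^{-1})g\in L^2(\R)\). Then \eqref{eq:kernel} justifies Fubini's theorem, and \eqref{eq:beta} yields \(\int Fh\,dx=\int F(-i\lambda)\,d\mu(\lambda)\). So \eqref{eq:Hh} and \eqref{eq:Hmu} agree for such \(g\). These functions are dense, because every \(g\in H^2(\C_+)\) is the limit of \(\frac{x}{(x+i\varepsilon)(1-i\varepsilon x)}\,g\) as \(\varepsilon\downarrow0\). Both operators are bounded, so they are equal.
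\end{proof}

\begin{cor}\label{cor:normal}
Up to unitary equivalence, the outgoing monotone geodesics \(t\mapsto U_t\sV\) are exactly those given by
\[
\cH=\big(L^2(\R,\cM_\C)^\sharp,M_{h(2p-\one)}\big),\qquad\sV=H^2(\C_+,\cM_\C)^\sharp,\qquad U=S,\qquad J_\sV=\theta_h .
\]
Here \(\cM\) is a real Hilbert space and \(h=\beta(\mu,p,C)\in L^\infty(\R,\U(\cM_\C))^{\sharp,\flat}\), with a Carleson measure \(\mu\) satisfying \(H_\mu>0\), a projection \(p\in B(\cM_\C)^\sharp\) and \(C\in B((\one-p)\cM_\C,p\cM_\C)\).
\end{cor}

\begin{proof}
Given a geodesic, apply Proposition~\ref{prop:model} to \((\cH^\R,\sV,U,J_\sV)\) and then Theorem~\ref{thm:main}. The proof of the theorem uses the same \(p\) in (c) and (d) and shows that the complex structure is \(M_{h(2p-\one)}\).

Conversely, for data as stated, Proposition~\ref{prop:symbol} gives \(H_h=H_\mu>0\) and \(\mu=\mu_{H_h}\). So (d) holds, and hence (b) holds with \(I=h(2p-\one)\). The triple is outgoing because its complexification is.
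\end{proof}

\end{document}
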